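\documentclass[a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}

\title{A short proof that one far-field measurement\\
determines a sound-soft polyhedral scatterer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Alessandrini and Rondi that, in any
dimension, two sound-soft polyhedral scatterers with the same far-field
pattern for one incident plane wave coincide. The proof consists of one
elementary lemma on analytic continuation, applied twice.
\end{abstract}

\begin{flushright}\footnotesize
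\begin{tabular}{l}
mostrate da qual mano inver' la scala\\
si va pi\`u corto; e se c'\`e pi\`u d'un varco,\\
quel ne 'nsegnate che men erto cala\\[1ex]
Dante, Purgatorio, XI, 40--42.
\end{tabular}
\end{flushright}

\section{Introduction}

Let $D\subset\mathbb{R}^N$, $N\geq 2$, be a compact set with connected
exterior $G=\mathbb{R}^N\setminus D$. When $D$ is sound-soft and is hit by a
plane wave with wavenumber $k>0$ and direction $\omega\in\mathbb{S}^{N-1}$,
the total field $u=\rme^{\rmi k\omega\cdot x}+u^s$ satisfies
\begin{equation}\label{dirpbm}
\left\{\begin{array}{ll}
\Delta u+k^2u=0 & \text{in }G,\\
u=0 & \text{on }\partial G,\\
\partial_r u^s-\rmi k u^s=o\big(r^{-(N-1)/2}\big) & \text{as }r=\|x\|\to\infty.
\end{array}\right.
\end{equation}
The \emph{far-field pattern} $u_\infty$ is the function on
$\mathbb{S}^{N-1}$ defined by the expansion
\begin{equation}\label{asympt}
u^s(r\theta)=r^{-(N-1)/2}\,\rme^{\rmi kr}\big(u_\infty(\theta)+O(1/r)\big),
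\qquad r\to\infty,
\end{equation}
which is uniform in $\theta\in\mathbb{S}^{N-1}$, see \cite{CK}.
G.~Alessandrini and L.~Rondi \cite{AR} proved that $u_\infty$, for a single
pair $(k,\omega)$, determines $D$ among all polyhedral scatterers. These may
be disconnected and may include flat screens of arbitrary shape. Here we give
a simpler proof of their result, Theorem~\ref{mainthm} below, in the same
generality.

The use of the reflection principle for this problem goes back to C.~Liu and
A.~Nachman \cite{LN}, as reported in \cite{AR}, and to J.~Cheng and
M.~Yamamoto \cite{CY}, who treated non-trapping polygons. Alessandrini and
Rondi reduced uniqueness to the absence of \emph{flat points}, that is, to the
fact that $u$ vanishes on no piece of a hyperplane inside $G$. They proved
this fact by successive reflections along a path adapted to the nodal domains
of $\Re u$, see also the corrigendum \cite{ARc}.

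Later H.~Liu and J.~Zou \cite{LZ} found a simpler path argument. The shortest
version known to us is the one given by Rondi \cite[Section~2]{R}, which also
covers other equations and boundary conditions. It has four steps. One
produces a flat point by examining the boundary of the common exterior of two
different scatterers. One proves that the set of flat points is closed, so
that a path to infinity has a last flat point. Around this point one builds a
symmetric domain $E$, which must be bounded. Finally one uses that every point
of $\partial E\cap G$, edges included, is flat, so that the path cannot leave
$E$.

We replace these steps with a single statement, Lemma~\ref{contlem}: an
analytic continuation of the field which has no flat points cannot enter the
scatterer. Comparing $u$ with its own odd reflection, the lemma shows that $u$
has no flat points. Comparing $u$ with the field of a second scatterer, it
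gives uniqueness. We need no path to infinity, no closedness of the set of
flat points and no symmetric domain, and we never have to describe the faces
of a region bounded by two scatterers. The lemma is proved inside one ball and
along one segment, which can be chosen to miss the edges.

The notion of flat point, the statement of Theorem~\ref{noflat}, and the idea
of playing reflection against the behavior of $u$ at infinity are taken from
\cite{AR}. So is the observation behind the lemma, namely that a face of one
scatterer gives flat points for another field. To the best of our
recollection, the unbounded component of the complement of the flat pieces,
which we use in Section~\ref{proofsec}, appears for polygons, together with a
path argument, in the work of J.~Elschner and M.~Yamamoto \cite{EY}. Our
contribution is the formulation of the lemma, its local proof, and the
reduction of the whole argument to it.

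Section~\ref{thmsec} contains the hypotheses, the statements, and the
deduction of Theorem~\ref{mainthm}. Lemma~\ref{contlem} and
Theorem~\ref{noflat} are proved in Section~\ref{proofsec}.

\section{The uniqueness theorem}\label{thmsec}

The class of scatterers is that of \cite{AR}.

\begin{defin}
A \emph{cell} is a set $C$ which is the closure of a relatively open subset of
a hyperplane. We write $C^\circ$ for the interior of $C$ in that hyperplane. A
\emph{polyhedral scatterer} is a compact set $D\subset\mathbb{R}^N$ whose
exterior $G$ is connected and has boundary
$\partial G=C_1\cup\ldots\cup C_m$, where the $C_j$ are cells.

A function $v$ on $G$ is said to \emph{vanish on the cells} of $D$ if
$v(x)\to0$ whenever $x\in G$ tends to a point of some $C_j^\circ$.
\end{defin}

Problem \eqref{dirpbm} has a unique weak solution \cite{RR}, the boundary
condition meaning that $\chi u\in W^{1,2}_0(G)$ for all
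$\chi\in C^\infty_c(\mathbb{R}^N)$. Like the earlier proofs, ours uses three
standard properties of this solution.
\begin{enumerate}[(a)]
\item $u$ is real analytic in $G$ and, by \eqref{asympt}, $|u(x)|\to1$ as
$\|x\|\to\infty$.
\item $u$ vanishes on the cells of $D$. Indeed, a weak solution with zero
Dirichlet data near a boundary point tends to zero at that point if an
exterior cone condition holds there \cite[Theorems~8.25 and~8.27]{GT}. At a
point of $C_j^\circ$ this applies to the part of $G$ on either side of the
hyperplane of $C_j$.
\item Two solutions with the same $k$, $\omega$ and $u_\infty$ agree outside
any closed ball containing both scatterers. This follows from Rellich's lemma,
see \cite[Lemma~2.11]{CK}.
\end{enumerate}

\begin{teo}[Alessandrini--Rondi]\label{mainthm}
Let $D$ and $D'$ be polyhedral scatterers in $\mathbb{R}^N$, $N\geq2$. If
their far-field patterns agree for one $k>0$ and one
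$\omega\in\mathbb{S}^{N-1}$, then $D=D'$.
\end{teo}

We shall deduce this from the next two statements, which involve the following
notion.

\begin{defin}
Let $f$ be a function on an open set $U$. A point $x\in U$ is a \emph{flat
point} of $f$ if, for some hyperplane $\Pi$ containing $x$, $f$ is zero on a
neighborhood of $x$ in $\Pi$.
\end{defin}

\begin{teo}\label{noflat}
If $D$ is a polyhedral scatterer, then the solution $u$ to \eqref{dirpbm} has
no flat points in $G$.
\end{teo}

\begin{lem}[Continuation lemma]\label{contlem}
Let $D_0$ be a polyhedral scatterer with exterior $G_0$, and let $v$ be an
analytic function in $G_0$ which vanishes on the cells of $D_0$. Let
$U\subset\mathbb{R}^N$ be open and connected, and let $f$ be an analytic
function in $U$ without flat points. If $f=v$ on a nonempty open subset of
$U\cap G_0$, then $U\subset G_0$ and $f=v$ in $U$.
\end{lem}

Both are proved in the next section. Granting them, uniqueness is immediate.

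\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $G$, $G'$ be the two exteriors and $u$, $u'$ the two total fields. By (c),
$u=u'$ outside a ball, and by Theorem~\ref{noflat}, $u$ has no flat points.
Lemma~\ref{contlem}, with $D_0=D'$, $v=u'$, $U=G$ and $f=u$, gives
$G\subset G'$. By symmetry $G'\subset G$.
\end{proof}

\section{The continuation lemma and the proof of
Theorem~\ref{noflat}}\label{proofsec}

\begin{proof}[Proof of Lemma~\ref{contlem}]
Let $V$ be the set of points of $U\cap G_0$ near which $f=v$. It is open and
nonempty. We claim that every open ball $B\subset U$ which meets $V$ is
contained in $G_0$. By analyticity such a ball is then contained in $V$. Hence
$V$ is closed in $U$, and $V=U$, as required.

Suppose that such a ball $B$ meets $D_0$. Let $C_1,\ldots,C_m$ be the cells
forming $\partial G_0$, let $\Pi_j$ be the hyperplane of $C_j$, and set
\[
Z_j=(C_j\setminus C_j^\circ)\cup\{x\in B\cap\Pi_j:\ f(x)=0\}.
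\]
Then $Z_j$ is nowhere dense in $\Pi_j$. In fact, the first set is the relative
boundary of a closed set. The second is closed in $B\cap\Pi_j$, and has empty
interior there because $f$ has no flat points.

Fix a point $p\in B\cap V$ lying on none of the $\Pi_j$. The projection
$\pi(x)=(x-p)/\|x-p\|$ maps each $\Pi_j$ homeomorphically onto an open
hemisphere, so $\pi(Z_1)\cup\ldots\cup\pi(Z_m)$ is nowhere dense in
$\mathbb{S}^{N-1}$. On the other hand, $B$ meets both $G_0$ and $D_0$. Hence it
meets $\partial G_0$ and, being open, it meets some $C_i^\circ$. Thus
$\pi(B\cap C_i^\circ)$ is a nonempty open subset of $\mathbb{S}^{N-1}$, and we
can choose $y\in B\cap C_i^\circ$ such that the segment $[p,y]\subset B$ misses
every $Z_j$.

Let $q$ be the point of $[p,y]\cap D_0$ closest to $p$. Then
$q\in\partial G_0$, so $q\in C_j$ for some $j$. Since $q\notin Z_j$, we have
\[
q\in C_j^\circ\qquad\text{and}\qquad f(q)\neq0.
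\]
But $f$ and $v$ are analytic along $[p,q)$ and agree near $p$, so they agree
on all of $[p,q)$. As $v$ vanishes on the cells of $D_0$, it follows that
$f(q)=0$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noflat}]
Suppose that the set $F$ of flat points of $u$ is nonempty. By (a) it is
bounded, so the open set $G\setminus\overline{F}$ has a connected component
$U$ which contains the exterior of a ball. Since $G$ is connected and
$U\neq G$, there is a point $z\in G\cap\partial U$. Since $U$ is a component
of $G\setminus\overline{F}$, we must have $z\in\overline{F}$. Take $r>0$ with
$B_{2r}(z)\subset G$, and take $x\in F\cap B_r(z)$. The ball $B=B_r(x)$ lies
in $G$, and it meets $U$ because it contains $z$.

Let $\Pi$ be a hyperplane through $x$ on which $u$ is zero near $x$, and let
$R$ be the reflection in $\Pi$. In $B=R(B)$ the function $u+u\circ R$ solves
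the Helmholtz equation. It is zero on $\Pi$ near $x$, and so is its normal
derivative, because it is even. By uniqueness for the Cauchy problem,
\begin{equation}\label{odd}
u=-u\circ R
\end{equation}
holds in $B$.

We now apply Lemma~\ref{contlem} with $D_0=R(D)$, $v=-u\circ R$ and $f=u|_U$.
The hypotheses on $v$ follow from (a) and (b), $f$ has no flat points by the
choice of $U$, and $f=v$ on $B\cap U$. We obtain that \eqref{odd} holds
throughout $U$. In particular $u=0$ on the unbounded set $\Pi\cap U$, which
contradicts (a).
\end{proof}

\begin{rem}
The finiteness of the number of cells was used only to choose $p$ and $y$ in
the proof of Lemma~\ref{contlem}. By Baire's theorem both choices remain
possible with countably many cells. Therefore Theorem~\ref{mainthm} also holds
for compact sets with connected exterior whose boundary is a countable union
of cells.
\end{rem}

\end{document}
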